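# Residues on Chains of Permanent Pinches: Leading Divergences at All Loop Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corradini, Vergu and Zhang conjectured that the leading infrared (IR) divergence of a Feynman integral is obtained by integrating residue forms over its maximal permanent pinches. We prove a precise form of this conjecture at every loop order, for planar and non-planar graphs in Euclidean kinematics, with arbitrary masses, numerators and integer propagator powers. The sum runs over chains of nested pinches, with explicit rational weights. For logarithmic collinear chains that add one loop at a time, each term is an integral over a cube of momentum fractions. The coefficient of $\epsilon^{-2L}$ at $L$ loops requires no integration: it is a finite sum of four-dimensional residues divided by $(2L)!$.

## 1 Introduction

An IR divergence can occur when the Landau equations have a solution for all values of the external momenta. As in ref. [1], we call such a solution a permanent pinch. The conjecture of ref. [1] attaches to each pinch a residue form and a cycle. It asserts that their pairing is finite for maximal pinches, and that these pairings add up to the leading divergence. Vergu and Zhang [2] have since given further examples, up to three loops. Neither paper contains a proof, or a general rule for the normalization and orientation of the terms.

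Several ingredients have a long history in momentum space. Strong ordering of light-cone components goes back to Sudakov [3]. Soft and collinear power counting is due to Sterman and Libby [4], and underlies the construction of finite integrals in refs. [5, 6]. The relation between one-loop soft-collinear divergences and composite residues is discussed in ref. [7].

In parameter space, poles can be isolated by sector decomposition and Newton polytopes [8, 9]. The closest result to ours is that of Arkani-Hamed, Hillman and Mizera [10]. For scalar integrals with logarithmic divergences, they write the leading pole as a sum of cone volumes times parametric integrals. We use the same mechanism. Tropical subtraction schemes [11] give further orders in $\epsilon$, again as parametric integrals.

A third line of work translates parametric scalings into momentum regions [12, 13]. For massless wide-angle scattering, Ma has described these regions to all orders [14]. Our lemma 1 is a statement of this kind, which we prove in the form we need.

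In this paper we identify the leading pole with momentum-space residues, allowing numerators, power divergences and on-shell massive lines. Theorem 1 is the general formula. It shows that different maximal pinches of one integral can enter with different weights. Theorem 2 derives the momentum-fraction prescription of refs. [1, 2]. Theorem 3 gives the coefficient of $\epsilon^{-2L}$ in closed form.

We assume throughout that the graph has a Euclidean region. This excludes, for instance, the massless on-shell non-planar double box and Landshoff pinches. We also do not prove the stronger proposal of ref. [1] concerning subleading poles.

In sec. 2 we fix conventions and look at three one-loop examples. In sec. 3 we define the residues and prove the general formula. In sec. 4 we evaluate the residues, and in sec. 5 we apply the results. Appendix A contains the combinatorial proofs.

## 2 Conventions and first examples

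### 2.1 The integrals

We use the mostly-plus metric and $d=4-2\epsilon$. For a connected bridgeless graph with $L$ loops and $E$ lines, let
$$R=\frac{N(k)}{\prod_e D_e^{\nu_e}},\qquad D_e=q_e^2+m_e^2,\qquad \nu_e\in\mathbb Z_{>0}.$$
Here $N$ is a polynomial in the four-dimensional loop momenta and in the scalar products of their extra-dimensional parts. The integral of $R$ with the Feynman prescription is defined by Schwinger parameters:
$$I(\epsilon)=\int_{\mathbb R_+^E}\prod_e\frac{d\alpha_e}{\alpha_e}\,J_\epsilon,\qquad J_\epsilon=\prod_e\frac{\alpha_e^{\nu_e}}{\Gamma(\nu_e)}\int\prod_a\frac{d^dk_a}{\pi^{d/2}}\,N e^{-Q},\qquad Q=\sum_e\alpha_eD_e. \tag{2.1}$$
The Gaussian integral equals $\mathcal U^{-d/2}e^{-\mathcal F/\mathcal U}\langle N\rangle$, with $\mathcal U,\mathcal F$ the Symanzik polynomials. The average $\langle N\rangle$ is a polynomial in $\alpha$ and $\epsilon$ divided by a power of $\mathcal U$. Divergent $\alpha$ integrals are analytically continued in the usual way [8, 9].

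Given a spanning tree $T$, we take as loop momenta the momenta $k_a$ of its *chords*, the lines outside $T$. A tree line $f$ carries $q_f=K_f+\sum_{a\sim f}\pm k_a$, where $K_f$ is external and $a\sim f$ means that $k_a$ flows through $f$. We call $f$ *on shell* if $K_f^2+m_f^2=0$, and *null* if in addition $m_f=0$ and $K_f\ne0$.

We make three assumptions.

- **(H1)** The coefficients of $\mathcal F$ are non-negative. This is what we mean by Euclidean kinematics.
- **(H2)** The integral is ultraviolet (UV) finite by Weinberg's power counting. It is not scaleless: the Newton polytope of $\mathcal U+\mathcal F$ has dimension $E$.
- **(H3)** If $f$ is null, $f'$ is on shell and $K_f\cdot K_{f'}=0$, then $K_{f'}$ is a real multiple of $K_f$. This is automatic for real external momenta.

### 2.2 Three one-loop divergences

Consider the three-mass box with $p_1^2=0$, the triangle with a massless line exchanged between on-shell massive lines $k+K$ and $k+K'$, and the massless triangle with scale $X$. Their leading poles are, respectively,
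$$-\frac1\epsilon\int_0^1\frac{dz}{D_2D_3}\bigg|_{q_1=zp_1},\qquad -\frac1{2\epsilon}\int_0^1\frac{dz}{-(zK+(1-z)K')^2},\qquad \frac{2}{(-\epsilon)(-2\epsilon)}\,\frac1X .$$

Near a collinear or soft configuration the measure scales as $\lambda^{c(2-\epsilon)}$, with $c=1$ or $c=2$. This produces the factor $1/(-c\epsilon)$. In the third example the soft point can be reached through either of two collinear lines, and each route contributes both factors. We will show that this pattern is general.

## 3 Residues on chains of pinches

### 3.1 Scalings, pinches and chains

Fix $T$. For each direction of a null $K_f$, choose one such vector $p$ and a null $\bar p$ with $2p\cdot\bar p=-1$. A *scaling* $s$ gives each chord a direction $p_a$ and exponents $0\le\tau_a\le\sigma_a$. It acts by
$$k_a=u_ap_a+v_a\bar p_a+k_{a\perp},\qquad (u_a,v_a,k_{a\perp})\to(\lambda^{\tau_a}u_a,\ \lambda^{\sigma_a}v_a,\ \lambda^{(\sigma_a+\tau_a)/2}k_{a\perp}).$$
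In these variables $k_a^2=k_{a\perp}^2-u_av_a$. Massive chords must have $\sigma_a=0$. If $\sigma_a=\tau_a$ the scaling is isotropic and no direction is needed.

Let $w_e(s)$ be the order of $D_e$ in $\lambda$, and $D_e^0$ its leading term. For a chord, $w_a=\sigma_a+\tau_a$.

A *pinch* $P$ is a nonzero scaling in which every chord is hard, collinear or soft, meaning $(\tau_a,\sigma_a)=(0,0)$, $(0,1)$ or $(1,1)$. As $\lambda\to0$ it contracts loop momentum space onto a linear pinch variety. We define its weight and its degree of divergence by
$$c(P)=\#\text{collinear chords}+2\,\#\text{soft chords},\qquad \kappa(P)=\sum_e\nu_ew_e-2c(P)-\operatorname{ord}_PN .$$

A *chain* $\mathbf P=(P_1,\dots,P_n)$ is a sequence of distinct pinches, with common tree and directions, whose exponents are non-decreasing. By taking level sets of the exponents, every scaling is uniquely a positive combination of a chain.

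A scaling is *minimal* if every scaling with the same $w$ has all $\sigma_a$ at least as large. A chain is minimal if all its positive combinations are.

Let $C_T$ be the cone of all $w\in\mathbb R^E$ for which no monomial of $\mathcal U+\mathcal F$ grows faster than $\mathcal M=\prod_{a\notin T}\alpha_a$ under $\alpha\to\lambda^{-w}\alpha$. An *infrared cone* is a face of some $C_T$ that lies in $\mathbb R^E_{\ge0}$. We write $\mathbf 1_\gamma$ for the indicator vector of a set of lines $\gamma$.

**Lemma 1.** *Fix $T$.*

1. *Every scaling has $w(s)\in C_T$. On the positive combinations of a chain, $w(s)$ is linear and the $D_e^0$ are constant.*
2. *Every ray of $C_T$ is generated by $w(P)$ for a pinch $P$, or by a UV vector $-\mathbf 1_\gamma$. The chords in $\gamma$ flow only through lines of $\gamma$.*
3. *An infrared cone $C\subset C_T$ of dimension $n$ is tiled by the simplicial cones spanned by $w(P_1),\dots,w(P_n)$, where $\mathbf P$ runs over the minimal chains of length $n$ in $C$.*
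4. *For a minimal scaling in an infrared cone, each chord with $\tau_a=0<\sigma_a$ flows through a tree line with $w_f=w_a$.*

The proof is in appendix A.

We call a ray *convergent* if it is UV or comes from a pinch with $\kappa<0$, and *divergent* otherwise. A *divergent cone* is an infrared cone all of whose rays are divergent. For each such cone $C$ we fix one tree with $C\subset C_T$.

### 3.2 The residue of a chain

Apply the scalings $P_1,\dots,P_n$ of a chain with independent parameters $t_1,\dots,t_n$. Together with coordinates on a slice transverse to the orbits, these describe an iterated weighted blow-up of the pinch varieties.

Set $d=4$, expand each $D_e^{-\nu_e}$ around $D_e^0$, and keep the part $R_{\mathbf P}$ of $R$ for which $R_{\mathbf P}\,d^{4L}k$ is invariant under all $n$ scalings. It is a finite sum:
$$R_{\mathbf P}=\sum\frac{M(k)}{\prod_e(D_e^0)^{\nu'_e}},\qquad R_{\mathbf P}\prod_a\frac{d^4k_a}{\pi^2}=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}\wedge\omega_{\mathbf P}. \tag{3.1}$$
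Here the $M$ are monomials and $\nu'_e\ge\nu_e$. The form $\omega_{\mathbf P}$ is the iterated Leray residue at $t_1=\dots=t_n=0$, for poles of any order.

The cycle $\gamma_{\mathbf P}$ consists of the real momenta modulo the scalings, with the Feynman prescription. As in eq. (2.1), we define this prescription by Schwinger parameters. The exponent $Q^0=\sum_e\alpha_eD_e^0$ is invariant if the group $G=\mathbb R_+^n$ of scalings also acts by $\alpha\to\prod_jt_j^{-w(P_j)}\alpha$. We take the quotient on the $\alpha$ variables:
$$\int_{\gamma_{\mathbf P}}\omega_{\mathbf P}:=\int_{\mathbb R_+^E/G}d\mu\,J_{\mathbf P},\qquad J_{\mathbf P}=\sum\prod_e\frac{\alpha_e^{\nu'_e}}{\Gamma(\nu'_e)}\int\prod_a\frac{d^4k_a}{\pi^2}\,Me^{-Q^0}. \tag{3.2}$$
The measure is fixed by $\prod_ed\alpha_e/\alpha_e=d\mu\prod_jdt_j/t_j$, and the terms of eq. (3.1) are added before integrating over $\alpha$. We call eq. (3.2) the *period* of the chain. It contains no regulator and leaves no choice of orientation.

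### 3.3 The leading divergence

**Theorem 1.** *Assume (H1)–(H3), and let $n$ be the largest dimension of a divergent cone. Then*
$$I(\epsilon)=\frac1{(-\epsilon)^n}\sum_{\mathbf P}\frac1{c(P_1)\cdots c(P_n)}\int_{\gamma_{\mathbf P}}\omega_{\mathbf P}+O(\epsilon^{1-n}), \tag{3.3}$$
*where the sum runs over the chains tiling the divergent cones of dimension $n$. These periods converge absolutely. So do the periods of the chains tiling any divergent cone that is not contained in a larger one.*

The last pinch $P_n$ of each chain plays the role of the maximal pinch of ref. [1].

*Proof.* We first compare the expansions in momentum and parameter space. Take a scaling, substitute $\alpha\to\lambda^{-w}\alpha$ and rescale the momenta. Then $Q$ becomes $Q^0$ plus positive powers of $\lambda$. The Hessian determinant of $Q^0$ is proportional to a power of the leading part $\mathcal U^0$ of $\mathcal U$. This contains $\mathcal M$, so it is positive.

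A Gaussian integral is analytic in the coefficients of a non-degenerate exponent, so we may expand under the $k$ integral. For a pinch this gives
$$J_\epsilon(\lambda^{-w}\alpha)=O(\lambda^{-\kappa-\epsilon c}). \tag{3.4}$$
It suffices to check this for integer $d\geq4$, since $\langle N\rangle$ is polynomial in $\epsilon$. The same argument applies to $-\mathbf 1_\gamma$, with the chords of $\gamma$ scaled by $\lambda^{-1/2}$. There $\kappa$ is half the superficial UV degree, which is negative by (H2).

In the expansion, the power $(D_e-D_e^0)^j$ has the coefficient
$$\frac{\alpha_e^{\nu_e}}{\Gamma(\nu_e)}\frac{(-\alpha_e)^j}{j!}=\binom{-\nu_e}{j}\frac{\alpha_e^{\nu_e+j}}{\Gamma(\nu_e+j)}.$$
This matches the binomial expansion used in eq. (3.1). Hence $J_{\mathbf P}$ is the $G$-invariant term in the expansion of $J_0$. If $\mathbf P$ is one of the chains tiling $C$, then $G$ and the leading parts $\mathcal U^0,\mathcal F^0$ depend only on $C$. We can therefore write $J_{\mathbf P}=J_C$.

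Next we construct sectors. The cones $C_T$ and their faces form a fan. Order its rays with the convergent ones first. Triangulate each cone recursively, by joining its first ray to the triangulated facets not containing that ray. With this order, a simplex whose rays are all divergent lies in a divergent cone. Hence no simplex has more than $n$ divergent rays.

The rest of $\mathbb R^E$ is the set where $\mathcal F$ dominates $\mathcal U$. Since $\deg\mathcal F=\deg\mathcal U+1$, we cover it by joining the boundary simplices to the ray $(1,\dots,1)$.

In a maximal simplex with integer generators $w^1,\dots,w^E$, put $\alpha=\prod_jt_j^{-w^j}$ with $t\in(0,1]^E$. After division by the dominant monomial, $\mathcal U$ and $\mathcal F$ become polynomials $x(t)$ and $y(t)$. By (H1), $x,y\ge0$ and $x+y>0$ on the closed cube. On this domain $x^{-b}e^{-y/x}$ is smooth for every $b$, and vanishes to all orders at $x=0$. Therefore
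$$J_\epsilon=\prod_jt_j^{-\kappa_j-\epsilon c_j}\,\varphi(t,\epsilon),\qquad\kappa_j\in\mathbb Z,$$
with $\varphi$ smooth in $t$ and entire in $\epsilon$.

By eq. (3.4) and Taylor's theorem, we may take $\kappa_j<0$ for each convergent ray. The same holds for $(1,\dots,1)$, since $x$ vanishes on its face of the cube. For a divergent ray we may take $\kappa_j\geq0$, and $c_j=c(w^j)>0$, where $c(w)=\sum_{a\notin T}w_a$. Each divergent ray then gives at most one pole:
$$\int_0^1\frac{dt}t\,t^{-\kappa-\epsilon c}\varphi(t)=\frac1{-\epsilon c}\,\frac{\varphi^{(\kappa)}(0)}{\kappa!}+O(1).$$

Finally, fix a simplex $S$ with $n$ divergent rays, lying in the divergent cone $C$. In each sector containing $S$, the coefficient of $\epsilon^{-n}$ selects the invariant term $J_C$. The remaining integrals converge absolutely, because all other $\kappa_j$ are negative. These sectors tile $\mathbb R_+^E/G$, so $S$ contributes
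$$\frac1{(-\epsilon)^n}\int_Se^{-c(w)}dw\int_{\mathbb R_+^E/G}d\mu\,J_C,\qquad dw\,d\mu=\prod_e\frac{d\alpha_e}{\alpha_e}.$$
This is additive in $S$. We may therefore replace the triangulation of $C$ by the tiling of lemma 1, which gives eq. (3.3). The convergence argument used only that $C$ lies in no larger divergent cone. ∎

If $N=1$ and every divergent ray has $\kappa=0$, all periods are positive and the pole has order exactly $n$. In general the sum can vanish, and the theorem then says that the pole of order $n$ is absent.

## 4 Computing the periods

In two large classes of chains, eq. (3.2) reduces to ordinary residues. We write $d^4k/\pi^2=du\,\frac{dv}{2\pi i}\frac{d^2k_\perp}{\pi}$, with $u$ real and $v$ imaginary, and use
$$\int\frac{dv}{2\pi i}\,v^me^{xv}=\delta^{(m)}(x),\qquad\int\frac{d^2k_\perp}\pi(k_\perp^2)^je^{-Ak_\perp^2}=\frac{j!}{A^{j+1}}. \tag{4.1}$$

### 4.1 Logarithmic collinear chains

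**Theorem 2.** *Suppose a chain in eq. (3.3) has no soft chords, and that $c(P_j)=j$ and $\sum_e\nu_ew_e(P_j)=2j$ for all $j$. Then step $j$ puts exactly two new lines on shell. They share a null momentum in fractions $z_j$ and $1-z_j$. The chain contributes*
$$\frac1{(-\epsilon)^n\,n!}\int_{[0,1]^n}d^nz\,H(z), \tag{4.2}$$
*where $H$ is the four-dimensional hard subdiagram, including $N$, in the collinear kinematics.*

*Proof.* Number the chords so that $1,\dots,j$ are collinear in $P_j$. All $w_e(P_j)$ are $0$ or $1$. The lines whose order changes at step $j$ therefore have total power two. They include chord $j$ and, by lemma 1, a tree line. So there are exactly two, both with unit power. Their leading terms are
$$k_{j\perp}^2-u_jv_j,\qquad k_{j\perp}^2-(u_j-y_j)v_j,$$
where the total momentum $y_jp_j$ of the pair depends only on $u_1,\dots,u_{j-1}$.

The measure and the leading denominators are already invariant. Thus $R_{\mathbf P}$ is obtained by setting $v_j=k_{j\perp}=0$ in $N$ and in the hard lines.

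Let $\alpha,\alpha'$ be the parameters of the pair, and put $A_j=\alpha+\alpha'$ and $z_j=\alpha'/A_j$. By eq. (4.1), the $k_j$ integral gives $A_j^{-2}$ and sets $u_j=z_jy_j$. Moreover $d\alpha\,d\alpha'/A_j^2=dz_j\,dA_j/A_j$. The quotient by $G$ removes the factors $dA_j/A_j$ with unit Jacobian. What remains is the Schwinger integral of $H$. ∎

### 4.2 The highest pole

A chain has at most $2L$ pinches. We call it *complete* if it has exactly $2L$. A complete chain amounts to a tree with massless chords, a direction for each chord, and a strict ordering of the $2L$ positive exponents with $\tau_a<\sigma_a$.

Each $D_e^0$ is then either some $k_a^2$ or a constant times one of the monomials
$$1,\qquad u_a,\qquad v_a,\qquad u_au_b\ \ (p_a\ne p_b),\qquad u_bv_a\ \ (p_a=p_b,\ \tau_b<\tau_a,\ \sigma_a<\sigma_b). \tag{4.3}$$
This follows from sec. A.2. We call lines of the second kind *monomial lines*. To avoid double counting, we number the lines of the graph and require chord $a$ to come first among the lines with $D_e^0=k_a^2$.

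Average $R_{\mathbf P}$ over the angles of the $k_{a\perp}$ and substitute $k_{a\perp}^2=k_a^2+u_av_a$. We define
$$\operatorname{Res}_{\mathbf P}R=\text{the coefficient of }\ \prod_a\frac1{u_av_ak_a^2}.$$
This is the $L$-loop version of the triangle residue of ref. [1].

**Theorem 3.** *Under (H1)–(H3),*
$$I(\epsilon)=\frac1{(2L)!\,\epsilon^{2L}}\sum_{\mathbf P\ \mathrm{complete}}\operatorname{Res}_{\mathbf P}R+O(\epsilon^{1-2L}). \tag{4.4}$$

No polytope is needed to use this formula. Call a complete chain *linked* if every $u_a$ and every $v_a$ occurs in some monomial line. Otherwise that variable has no negative powers and the residue vanishes. The following is proved in sec. A.5.

**Lemma 2.** *A linked complete chain is minimal and lies in an infrared cone of dimension $2L$.*

*Proof of theorem 3.* The proof of theorem 1 still holds if we declare every non-UV ray divergent. A complete chain has $c(P_j)=j$, so its weight is $1/(2L)!$. By lemma 2, it remains to consider a minimal complete chain in an infrared cone $C$ and show that its period is $\operatorname{Res}_{\mathbf P}R$.

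Let $A_a$ be the sum of the $\alpha_e$ with $D_e^0=k_a^2$. Let $V_a$ be the set of lines with $D_f^0=z_f(u)v_a$, and let $g$ label the other monomial lines. Then
$$Q^0=\sum_a\Big[A_ak_{a\perp}^2-v_a\Big(A_au_a-\sum_{f\in V_a}\alpha_fz_f(u)\Big)\Big]+\sum_g\alpha_gD_g^0(u).$$
The $v$ integrals fix $u_a=\bar u_a(\alpha)$ recursively, in order of increasing $\tau_a$. These values are real by (H3). We also read off $\mathcal U^0=\prod_aA_a$, so our numbering rule selects exactly one tree for $C$.

We now determine the signs. Since $C$ contains no vector $-\mathbf 1_e$, every $\alpha_e$ occurs in $\mathcal U^0+\mathcal F^0$. At the stationary point of $Q^0$, each monomial line therefore satisfies
$$D_e^0(\bar u,\bar v)=\frac{\partial_{\alpha_e}\mathcal F^0}{\mathcal U^0}>0. \tag{4.5}$$

If $V_a$ were empty, $\bar u_a$ would vanish. By eq. (4.5), $u_a$ would then occur in no monomial line. We could lower $\sigma_a$ at fixed $w$, contrary to minimality.

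So $V_a$ is nonempty. By eq. (4.5), all its $z_f(\bar u)$ have the sign of $\bar v_a$, and so does $\bar u_a$. The change $(u_a,v_a)\to(-u_a,-v_a)$ preserves the residue. We may thus assume $\bar u_a,\bar v_a>0$, and then all monomials $D_e^0$ have positive coefficients.

The group $G$ rescales the $2L$ quantities $A_a,\bar u_a$ independently, with unit Jacobian. We divide by it by inserting $\prod_a\chi(A_a)\chi(\bar u_a)$, where $\chi\in C_c^\infty(\mathbb R_+)$ and $\int\chi\,dx/x=1$. Each term of eq. (3.2) now converges, since the $\alpha_g$ are exponentially damped and the other parameters are bounded.

We may replace $\chi(\bar u_a)$ by $\chi(u_a)$ under the $u$ integral. The extra terms come from derivatives of delta functions acting on $\chi$. They are invariant functions times factors $\bar u_a^i\chi^{(i)}(\bar u_a)$, with some $i\ge1$. They integrate to zero along the orbits, because $\int x^{i-1}\chi^{(i)}(x)\,dx=0$.

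After angular averaging, a term of $R_{\mathbf P}$ is a constant times a product over chords of
$$\frac{(k_\perp^2)^j}{(uv)^r(k^2)^\rho},\qquad j=\rho+r-2,$$
where the relations between the exponents express invariance.

At fixed $u>0$, the integrals over $\alpha_f$ with $f\in V_a$ turn the differentiated delta function into $(A_au_a)^{r-1}\prod_fz_f^{-\nu'_f}/\Gamma(r)$. The $\alpha_g$ integrals give $(D_g^0)^{-\nu_g'}$. The parameters in $A_a$ give $A_a^{\rho-1}dA_a/\Gamma(\rho)$. With eq. (4.1), each chord contributes
$$\frac{j!}{\Gamma(r)\Gamma(\rho)}\int\frac{du}u\frac{dA}A\,\chi(u)\chi(A)=\binom j{r-1}.$$
This is the coefficient of $1/(uvk^2)$ in $(k^2+uv)^j/[(uv)^r(k^2)^\rho]$. Both vanish for $r\le0$. ∎

## 5 Examples at one and two loops

### 5.1 A box with an arbitrary propagator power

Consider the box $I_m(\nu,1,1,1)$ of ref. [1], with four massless legs and mass $m>0$ on the line opposite to $k=q_1$. Put $X=(p_1+p_2)^2$, $Y=(p_2+p_3)^2$ and $Z=Y+m^2$. With $p=p_1$ and $\bar p=-p_2/X$,
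$$D_1=k^2,\quad D_2=k^2+Xu,\quad D_4=k^2+v,\quad D_3=Z+k^2-Yu-\frac YXv+2k_\perp\cdot p_{3\perp},$$
where $p_{3\perp}^2=Y(X+Y)/X$.

There are two linked chains, with directions $p_1$ and $p_2$, and their residues are equal. Write $z=k^2$. The residues in $u$ and $v$ give a factor $1/X$ and set $Xu=v=-z$, so that $k_\perp^2=z+z^2/X$. The angular average of $1/D_3$ is then
$$(Z^2-2Bz+z^2)^{-1/2},\qquad B=Y-m^2(1+2Y/X).$$
This generates the Legendre polynomials $\mathsf P_j$. Taking the coefficient of $z^{\nu-1}$, we find for every $\nu\ge1$
$$I=\frac{\mathsf P_{\nu-1}(B/Z)}{\epsilon^2\,XZ^\nu}+O(\epsilon^{-1}).$$

To compare with ref. [1], set $X=-s_{12}$ and $Y=-s_{23}$, and include the signature factor $(-1)^{\nu+3}$. The case $\nu=2$ agrees with table 1 there. The case $\nu=3$ reproduces the six-term expression in its sec. 2, up to an overall sign.

### 5.2 Pinches with unequal weights

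Take the scalar double box in dual coordinates. The point $y_1$ is joined to $x_1,x_2,x_3,y_2$, and $y_2$ is also joined to $x_1,x_3,x_4$. Let $x_{12}^2=x_{34}^2=0$, with all other separations spacelike.

Counting lines shows that every pinch with a soft chord has $\kappa<0$, and that the collinear divergences are logarithmic. There are three maximal divergent pinches:

| pinch | $y_1$ | $y_2$ | chains |
|---|---|---|---|
| A | $x_1+z_1(x_2-x_1)$ | $x_3+z_2(x_4-x_3)$ | 2 |
| B | $x_1+z_1(x_2-x_1)$ | $x_1+z_1z_2(x_2-x_1)$ | 1 |
| C | $x_3+z_1z_2(x_4-x_3)$ | $x_3+z_1(x_4-x_3)$ | 1 |

The two splittings of A can occur in either order, while those of B and C are nested. With $H$ the product of the three off-shell propagators, theorem 2 gives
$$I=\frac1{\epsilon^2}\int_{[0,1]^2}d^2z\,\Big(H_A+\frac12H_B+\frac12H_C\Big)+O(\epsilon^{-1}).$$
An unweighted sum over maximal pinches would therefore give the wrong pole. The slashed box of ref. [1] has a single leading pinch, of type A, so the weights are not visible there.

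### 5.3 The non-planar form factor

Let two cubic vertices $V,V'$ each be joined by massless lines to vertices $1$, $2$ and $O$. Null momenta $p_1,p_2$ enter at $1,2$ and leave at $O$. Put $X=2p_1\cdot p_2$, $\xi_a=2k_a\cdot p_1$ and $\eta_a=2k_a\cdot p_2$. For a given tree, the complete chains are the orderings of $\xi_1,\xi_2,\eta_1,\eta_2$.

With chords $V1$ and $V'2$, the other four denominators behave as $\xi_1$, $\eta_2$, $\xi_1-\xi_2$ and $\eta_2-\eta_1$. With chords $V1$ and $V2$, they behave as $\xi_1$, $\eta_2$, $X$ and $(k_1+k_2)^2$.

In both cases the chain is linked exactly when $\xi_2\gg\xi_1$ and $\eta_1\gg\eta_2$, which holds for six orderings. The leading integrand is then $N/(k_1^2k_2^2\,\xi_1\eta_1\xi_2\eta_2)$. Its residue is $N/X^2$, evaluated at $k_1=k_2=0$.

Exchanging $V$ and $V'$ gives two more trees. For a tree with a chord ending at $O$, one light-cone component is always missing from the monomial lines. Hence, for every UV-finite numerator,
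$$I=\frac1{4\epsilon^4X^2}\sum_{\text{four soft points}}N+O(\epsilon^{-3}).$$
For $N=1$ this is the known leading pole $1/(\epsilon^4X^2)$ [15].

## A Scalings from spanning trees

We fix $T$ and prove lemmas 1 and 2.

### A.1 Inequalities on $C_T$

A *path* is a sequence $f_0,a_1,f_1,\dots,a_r,f_r$, with $r\geq 0$, in which each chord flows through its two neighbors. Its value is
$$\operatorname{val}=\sum_jw_{f_j}-\sum_jw_{a_j}.$$
It is *wide* if $f_0$ is null, $f_r$ is on shell and $K_{f_0}\cdot K_{f_r}\ne0$. Every $w\in C_T$ satisfies:

- **(a)** $w_f\le w_a$ if $a\sim f$, and $2w_f\le w_a$ if moreover $f$ is massive.
- **(b)** $w_e\le0$ for massive chords and off-shell tree lines.
- **(c)** $\operatorname{val}\le0$ for wide paths.

To see this, recall the coefficient in $\mathcal F$ of the monomial complementary to a spanning two-forest. It is $K^2+\sum m_e^2$, where $K$ is the momentum crossing the cut and the sum runs over the cut lines.

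Part (a) follows from the monomials $\mathcal M\alpha_f/\alpha_a$ in $\mathcal U$ and $m_f^2\mathcal M\alpha_f^2/\alpha_a$ in $\mathcal F$. For a massive chord, (b) follows from $m_a^2\mathcal M\alpha_a$. If a massive chord flows through an off-shell line $f$, then (a) gives $w_f\le0$. Otherwise $\mathcal M\alpha_f$ has coefficient $K_f^2+m_f^2\ne0$, with the same conclusion.

Fix a line $f_j$ of a path and pair every other tree line with its neighboring chord on the side of $f_j$. By (a),
$$\operatorname{val}\le w_{f_j}\quad\text{for every }j. \tag{A.1}$$

Suppose (c) fails, and take a shortest wide path of positive value. All its $w_{f_j}$ are positive. So the $f_j$ are on shell and the chords flowing through them are massless.

Cutting the path at an interior $f_j$ gives two paths whose values add up to $\operatorname{val}+w_{f_j}$. By eq. (A.1), both values are positive. If $K_{f_j}\ne0$, one of the two paths is wide by (H3). Hence all interior $K_{f_j}$ vanish.

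Also, $a_l\sim f_j$ only for $l=j,j+1$. Otherwise we could skip part of the path, which by (a) does not lower its value.

The incidence matrix of $f_0,\dots,f_{r-1}$ with $a_1,\dots,a_r$ is thus triangular, and exchanging these lines gives another spanning tree. Deleting $f_r$ from it gives a two-forest. Eliminating the $k_{a_j}$ from the $q_{f_j}$ shows that its cut consists of the $f_j$ and massless chords, and carries momentum $K_{f_0}\pm K_{f_r}$.

So $\mathcal M\prod\alpha_{f_j}/\prod\alpha_{a_j}$ occurs in $\mathcal F$ with coefficient $\pm2K_{f_0}\cdot K_{f_r}\ne0$. This forces $\operatorname{val}\le0$, a contradiction.

### A.2 Orders under a scaling

Let $o_p(a)$ be the order of $p\cdot k_a$. It is $\sigma_a$ if $p=p_a$ and $\tau_a$ otherwise. The order of $k_a\cdot k_b$ is $\min(\tau_a+\sigma_b,\sigma_a+\tau_b)$ for equal directions and $\tau_a+\tau_b$ otherwise.

An off-shell tree line has order zero. A massive on-shell line has order $\min_{a\sim f}\tau_a$. For the remaining lines, count a nonzero $K_f$ as an extra chord with $(\tau,\sigma)=(0,\infty)$. If $a\sim f$ has the smallest $\tau$, then
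$$w_f=\tau_a+\min_{b\sim f}o_{p_a}(b).$$

All these minima are decided by the ordering of the exponents. So $w$ is linear on a chain. A monomial of $D_e$ that is leading at one interior point of the chain is then leading at all of them. For a strict ordering we obtain the list (4.3).

After rescaling $k$ and substituting $\alpha\to\lambda^{-w}\alpha$, the exponent $Q$ has a finite limit. Its Hessian determinant is proportional to a power of $\lambda^{\sum_aw_a}\mathcal U(\lambda^{-w}\alpha)$. Hence no monomial of $\mathcal U$ grows faster than $\mathcal M$, and the limit is non-degenerate. The stationary value $\mathcal F/\mathcal U$ then also has a finite limit. Thus $w\in C_T$, which proves part 1 of lemma 1.

### A.3 The minimal scaling

Let $w\ge0$ satisfy (a)–(c). Let $\ell_p(a)$ be the largest value of a path from a null line along $p$ to a line through which $a$ flows, or $-\infty$ if there is none. The maximum exists because removing a closed part of a path does not lower its value.

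By eq. (A.1), $\ell_p(a)\le w_a$. By (c), $\ell_p(a)+\ell_{p'}(a)\le w_a$ for $p\ne p'$. We can therefore define a scaling $s(w)$ by
$$\sigma_a=\max\Big(\frac{w_a}2,\ \max_p\ell_p(a)\Big),\qquad\tau_a=w_a-\sigma_a. \tag{A.2}$$
If $\sigma_a>\tau_a$ we call the chord *boosted*, and $p_a$ is the unique maximizing direction.

We claim that every tree line has order at least $w_f$ under $s(w)$. Only $w_f>0$ needs checking, and then $f$ is on shell. Let $a,b\sim f$.

- We have $w_f\le\tau_a+\sigma_b$. If $a$ is boosted, extend its optimal path by $a,f$ to get $\ell_{p_a}(b)\ge\sigma_a-w_a+w_f$. Otherwise use $2w_f\le w_a+w_b$.
- If $a,b$ are boosted in different directions, join their optimal paths through $f$. Then (c) gives $w_f\le\tau_a+\tau_b$.
- If $a$ is boosted and $K_f\cdot p_a\ne0$, extend its optimal path to $f$. Then (c) gives $w_f\le\tau_a$.
- In the remaining cases with $K_f\ne0$, the term $K_f\cdot k_a$ has order $\sigma_a$. This is at least $w_f$, by eq. (A.2) if $f$ is null and by (a) if $f$ is massive.

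These bounds cover all terms of $D_f$, and the claim follows.

Conversely, take any scaling with orders $w$. For $a,b\sim f$ it satisfies
$$w_f\le\operatorname{ord}(k_a\cdot k_b)\le w_a-o_p(a)+o_p(b).$$
It also satisfies $w_f\le o_p(a)$ when $f$ is null along $p$. Induction along a path gives $o_p(a)\ge\ell_p(a)$. Its $\sigma_a$ are therefore at least those of eq. (A.2), and its directions agree with those of $s(w)$ on the chords boosted in $s(w)$.

### A.4 Rays and tilings

Let $w\in C_T$ and $w^+_e=\max(w_e,0)$. Then $w^+$ satisfies (a) and (b). It also satisfies (c): either the value of a path is unchanged, or some $w^+_{f_j}$ vanishes and eq. (A.1) applies.

By sec. A.3, $w^+$ equals $w(s(w^+))$ plus non-negative multiples of vectors $-\mathbf 1_f$ with $f\in T$. The difference $w-w^+$ is a non-negative combination of the vectors $-\mathbf 1_\gamma$ with $\gamma=\{e:w_e<-t\}$ and $t\ge0$.

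By (a), the chords of such a $\gamma$ flow only through $\gamma$. Their number is thus the loop number of $\gamma$, which is the least degree in $\alpha_\gamma$ of any monomial of $\mathcal U+\mathcal F$. So $-\mathbf 1_\gamma\in C_T$, and likewise $-\mathbf 1_f\in C_T$.

Decomposing $s(w^+)$ into its chain, we have written $w$ as a non-negative combination of pinch vectors and UV vectors, all in $C_T$. This proves part 2.

If $w$ lies in an infrared cone $C$, so do all these summands, because $C$ is a face. No UV vector can then occur. Hence $s(w)$ has orders exactly $w$, and it is the unique minimal scaling with these orders.

Let $s'$ range over the positive combinations of the chain of $s(w)$. The function $\sigma_a$ of eq. (A.2), evaluated at $w(s')$, is convex in $s'$. It is bounded above by the linear function $\sigma'_a$, with equality at the interior point $s(w)$. So equality holds throughout, and the chain is minimal.

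Thus $s\mapsto w(s)$ is injective on minimal chains, and each point of $C$ is a positive combination of exactly one of them. Those of length $\dim C$ tile $C$, which proves part 3.

For part 4, let $f$ be the last line of an optimal path for $a$. Then $w_a=\sigma_a=\ell_{p_a}(a)\le w_f\le w_a$. ∎

### A.5 Linked chains

Take a linked complete chain and a chord $a$. Choose a monomial line containing $v_a$. If its monomial is $v_a$, the line is null along $p_a$. If it is $u_bv_a$, then $\tau_b<\tau_a$ and we continue with $b$. This produces a path of value $\sigma_a$ from a null line along $p_a$. By sec. A.3 the chain is minimal.

Next choose a monomial line containing $u_a$. If its monomial is $u_a$, stop. If it is $u_av_b$, then $\sigma_b<\sigma_a$ and we continue with $u_b$. If it is $u_au_b$, follow the previous path for $b$ backwards. This produces a path of value $\tau_a$ ending on an on-shell line with $K\cdot p_a\ne0$.

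Joining paths of the two kinds, we see that every non-constant monomial line lies on a wide path of value zero.

Let $C$ be the smallest face of $C_T$ containing the chain, and let $w'\in C$. Any inequality of sec. A.1 that is saturated on the chain is saturated at $w'$. Equation (A.1) then gives $w'_f\ge0$ for the non-constant monomial lines, and (a) gives $w'_a\ge0$ for the chords. Lines with $D_f^0=k_a^2$ have $w'_f=w'_a$, and lines with constant $D_f^0$ have $w'_f=0$.

So $C$ is an infrared cone. It contains a minimal chain of length $2L$, so by lemma 1 its dimension is $2L$. ∎
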